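\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Kb{{\overline K}}
\def\BR{{\rm BR}}

\begin{document}
\thispagestyle{empty}
\begin{center}
{\Large\bf Chiral sum rules for hadronic charm decays}\\
\vspace{.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that, in the heavy quark expansion, nonleptonic $D$ decays populate
states of opposite parity, and of opposite $G$--parity, at equal rates. This
holds to all orders in $\alpha_s$, with no correction before $1/m_c^5$ in
Cabibbo--forbidden and $1/m_c^7$ in Cabibbo--allowed decays. The sum rules
rely on quark--hadron duality, but not on factorization or flavor SU(3). They
tie the large $D^+$ branching fractions into pairs of strange mesons to other
measured rates, for arbitrary rescattering and with no fitted parameter.
\end{abstract}

\vspace{0.2cm}

The long lifetime of the $D^+$ was traced in 1979 to a destructive
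interference in its Cabibbo--allowed decays \cite{Guberina}, and this effect
later became one term of a systematic expansion in $1/m_c$ \cite{HQE}. The
spectator terms of that expansion are now known at next--to--next--to--leading
order for $1/m_c^3$ \cite{Moretti} and at next--to--leading order for $1/m_c^4$
\cite{Liu}. The way in which the width is shared among hadronic channels has
mostly been left to models and to flavor symmetry.

In 2002 Close and Lipkin \cite{CL} asked whether standard physics could
produce the branching ratios (BR's) of about 3\% then reported for
$D^+\to K^{*+}\Kb^0$ and $D^+\to K^{*+}\Kb^{*0}$. Lusignoli and Pugliese
\cite{LP} answered with a factorized model including resonant rescattering,
whose 15 parameters were fitted to the data. It gave 1.52\% for the first
decay and did not cover the second. They also turned to partially inclusive
rates, which are less sensitive to rescattering, and wrote an SU(3) relation
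among them. In their model it is violated by factors as large as 3.6.

Experiment has supported their view. The latest amplitude analysis
\cite{BES26} implies $\BR(D^+\to K^{*+}\Kb^0)=1.36\pm0.04\;\%$, and an earlier
one \cite{BES21} gave about 1.7\%. Present descriptions of these modes
\cite{fits,VV} still rest on fitted amplitudes. Among model--independent
statements, the most accurate ones connecting such rates are flavor sum rules
free of first order breaking \cite{GR,master}. Their corrections are of order
$m_s^2/\Lambda^2$, where $\Lambda$ is a hadronic scale.

We derive here relations of a different kind, among partial widths that
rescattering cannot change at all. For Cabibbo--forbidden decays their first
correction is of order $m_s^2\Lambda^3/m_c^5$, and we calculate it for the
$D^+$. They include the decays into two vector mesons. Unlike the flavor sum
rules, they require a sum over all channels with given quantum numbers. They
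also require the assumption made in lifetime calculations, that the operator
product expansion may be used for an absorptive part at the physical mass
(local duality \cite{duality}).

The ingredients have precedents. The chiral selection rule is of the type
that underlies the Weinberg sum rules \cite{Weinberg}, and the exchange of
mass insertions for quark fields is familiar from $D^0$ mixing \cite{mixing}.
The connection between the chirality of an operator and the parity of the
final state has been used in searches for right--handed currents
\cite{Kagan}. Our treatment of $G$--parity is modelled on that of the $B_s$
width difference \cite{Bs}. We have not found the resulting sum rules in the
literature.

We neglect electromagnetism and the product $V_{cb}^*V_{ub}$, and at first we
set $m_u=m_d=0$. With $L_\mu=\gamma_\mu(1-\gamma_5)$ and $q_i=(u,d,s)$, the
effective hamiltonian is
\begin{equation}
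H=\frac{G_F}{\sqrt2}\,T^{ij}_{\ l}\left[
C_1(\bar q_iL_\mu c)(\bar q_jL^\mu q_l)
+C_2(\bar q_jL_\mu c)(\bar q_iL^\mu q_l)\right].
\label{H}
\end{equation}
The nonzero components are $T^{su}_{\ d}$ for Cabibbo--allowed (CA) decays,
$T^{su}_{\ s}=-T^{du}_{\ d}=\lambda=\sin\theta_C\cos\theta_C$ for
Cabibbo--forbidden (CF) decays, and $T^{du}_{\ s}$ for doubly--forbidden (DCF)
decays. In each case $T$ is traceless.

The final states can be classified by isospin $I$ and parity $P$. When they
have no strangeness (CF decays of $D^0$ and $D^+$, CA decays of $D_s^+$) they
can also be classified by $G$--parity. For a meson of mass $M$ at rest, and
for one Cabibbo class, we define the weighted widths
\begin{equation}
\Gamma^I_W=\frac1{2M}\sum_f(2\pi)^4\delta^4(p-p_f)\,
\langle D|H^\dagger|f\rangle\langle f|\Pi_I\,W\,H|D\rangle ,
\label{def}
\end{equation}
where $\Pi_I$ projects on isospin $I$ and $W=1,\,P,\,G$ or $GP$. Thus
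$\Gamma_1$ is the ordinary width, and $\Gamma_P$ is the width into even parity
minus that into odd parity. We drop the label $I$ when it is summed over. The
width into states with $P=a$ and $G=b$ is
\begin{equation}
\Gamma(a,b)=\tfrac14\left(\Gamma_1+a\,\Gamma_P+b\,\Gamma_G
+ab\,\Gamma_{GP}\right).
\label{sectors}
\end{equation}
Since $\Pi_I$ and $W$ commute with the strong $S$ matrix, final state
interactions only move probability within each of these sectors.

Our main result is the following. {\it To all orders in $\alpha_s$, the
expansions of $\Gamma_P^I$ and $\Gamma_G^I$ contain no term of lower order in
$1/m_c$ than}
\begin{equation}
\Gamma_0\;\frac{m_s^{3-k}\,\Lambda^{3k}}{m_c^{3+2k}}\,,\qquad
k=\begin{cases}
1 & \text{CF},\\
2 & \text{CA and DCF},\\
3 & \text{CF with } I=2,
\end{cases}
\label{main}
\end{equation}
{\it where $\Gamma_0$ is the free quark width of the same class and logarithms
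are understood.} Up to such terms, each parity takes one half of the width.
For nonstrange final states one has moreover, for each isospin,
\begin{equation}
\Gamma(-,+)=\Gamma(+,-)\,,\qquad \Gamma(-,-)=\Gamma(+,+)\,.
\label{pairs}
\end{equation}

To prove this, we first turn (\ref{def}) into a correlator of local
operators. The projector is an average over isospin rotations $U$, namely
$\Pi_I=(2I+1)\int dU\,\chi_I(U)\,U$, where $\chi_I$ is the character. Putting
\[
H'=(UW)\,H\,(UW)^{-1},\qquad |D'\rangle=UW|D\rangle ,
\]
we have $UWH|D\rangle=H'|D'\rangle$, and completeness gives
\begin{equation}
\Gamma_W^I=\frac{2I+1}{2M}\int dU\,\chi_I(U)\int d^4x\,
\langle D|H^\dagger(x)\,H'(0)|D'\rangle .
\label{corr}
\end{equation}
For $W=P$ the integral over $x$ is twice the absorptive part of the
time--ordered product. Indeed, the opposite ordering leads to states with two
charm quarks, which are heavier than the $D$.

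For $W=G$ or $GP$ the state $D'$ contains a charm antiquark, which $H'$
annihilates. We give this antiquark a separate flavor label $c'$, with the
same mass and with no closed $c'$ loops. This changes no amplitude
$\langle f|H'|D'\rangle$. The opposite ordering now leads to states containing
$c\,\bar c'$, again heavier than the $D$, so that (\ref{corr}) is an absorptive
part in these cases too.

We can therefore use the expansion
\begin{equation}
{\rm Abs}\;\,i\!\int d^4x\;T\{H^\dagger(x)H'(0)\}
=G_F^2\sum_j m_c^{\,5-d_j}\,c_j\,{\cal O}_j .
\label{ope}
\end{equation}
The dimensionless $c_j$ are series in $\alpha_s$. The operator ${\cal O}_j$
has dimension $3+d_j$ and contributes at relative order $1/m_c^{d_j}$ or
higher. It contains two static heavy fields, $n_L$ left--handed and $n_R$
right--handed light quark fields, $n_m$ factors of the light mass matrix $m$
or $m^\dagger$, and any number of covariant derivatives. Hence
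\begin{equation}
d\;\ge\;n_m+\tfrac32\,(n_L+n_R).
\label{dim}
\end{equation}
With minimally subtracted operators only non--negative integer powers of $m$
occur \cite{Smirnov}. The matrix elements keep their full dependence on $m_s$,
together with all the effects of spontaneous chiral symmetry breaking. No
SU(3) relation among them will be used.

The $c_j$ are computed from diagrams expanded in $m$ and in the soft momenta.
Massless propagators and gluon vertices preserve flavor and chirality. The
flavor factor of any diagram is then a product of Kronecker deltas and of mass
matrices, and only the latter join a left--handed index to a right--handed
one. It follows that (\ref{ope}) is covariant under U(3)$_L\times$U(3)$_R$,
with $m\to U_L\,m\,U_R^\dagger$, at each order in $\alpha_s$.\footnote{The
scheme is chosen to respect the chiral Ward identities. The axial anomaly does
not alter this index structure in perturbation theory. Small instantons are
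not contained in the $c_j$, and we count them among the violations of duality.}

The light fields in $H^\dagger$ are all left--handed. Both $P$ and charge
conjugation reverse their chirality, while isospin rotations do not. For
$W=P$ or $G$ the light fields in $H'$ are therefore all right--handed, and no
index of $H^\dagger$ can be contracted with an index of $H'$. Each term of
(\ref{ope}) must transform like $H^\dagger$ under U(3)$_L$ and like $H'$ under
U(3)$_R$.

It remains to count indices. A weight $w$ in a product of $n$ fundamental or
antifundamental representations of U($N$) is a sum of $n$ vectors $\pm e_i$, so
that $\sum_i|w_i|\le n$. Because $T$ is traceless, $H$ contains only the
representations ${\bf 15}$ and $\overline{\bf 6}$. As representations of U(3)
they have highest weights $(2,0,-1)$ and $(1,1,-1)$, both with
$\sum_i|w_i|=3$. A quark field supplies one index, and a mass matrix supplies
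one of each chirality. Consequently
\begin{equation}
n_L+n_m\ge3,\qquad n_R+n_m\ge3 .
\label{count1}
\end{equation}

We now repeat the argument for the subgroup U(2)$_L\times$U(2)$_R$ acting on
$u$ and $d$. It leaves $m={\rm diag}(0,0,m_s)$ invariant, so its indices must
come from fields. The U(2) highest weights in $H$ are $(1,-1)$ for CA decays,
$(2,0)$ and $(1,1)$ for DCF decays, and $(1,0)$ and $(2,-1)$ for CF decays.
Only the last one, which has $\Delta I=3/2$, leads from $D^0$ or $D^+$ to $I=2$.
With $k$ as in (\ref{main}) we obtain
\begin{equation}
n_L\ge k,\qquad n_R\ge k .
\label{count2}
\end{equation}
If $n_m\ge3-k$, then (\ref{dim}) and (\ref{count2}) give $d\ge3+2k$, and
equality requires $n_m=3-k$. If $n_m<3-k$, then (\ref{dim}) and (\ref{count1})
give $d\ge9-2n_m>3+2k$. This proves (\ref{main}), and (\ref{pairs}) follows
from (\ref{sectors}).

When $m_u$ and $m_d$ are restored, (\ref{count1}) remains true. The additional
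terms have $d\ge3$ and contain at least one of these masses. Those of lowest
dimension are at most of order $m_{u,d}\,m_s^2/m_c^3$, a few times $10^{-5}$.

Four--quark terms are enhanced by phase space, so the size of the first
correction in CF decays should be checked. We do so for the $D^+$ at lowest
order in $\alpha_s$. The two factors of $m_s$ can then come only from an
$s\bar s$ pair running between the weak vertices. After a Fierz
transformation, the relevant part of (\ref{H}) is
\[
\frac{G_F\lambda}{\sqrt2}\left[
C_1(\bar u_\alpha L_\mu c_\beta)(\bar s_\beta L^\mu s_\alpha)
+C_2(\bar u_\alpha L_\mu c_\alpha)(\bar s_\beta L^\mu s_\beta)\right],
\]
where $\alpha,\beta$ are color indices. Contracting the pair, which carries
momentum $m_cv$ with $v=(1,{\bf 0})$, we find
\begin{eqnarray}
\Gamma_W&=&\frac{G_F^2\lambda^2}{4M}\,\rho_{\mu\nu}\,X_W^{\mu\nu},
\label{dim6}\\
X_W^{\mu\nu}&=&\langle D^+|\left[(3C_2^2+2C_1C_2)
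(\bar c_\alpha L^\mu u_\alpha)J^\nu_{\beta\beta}
+C_1^2(\bar c_\beta L^\mu u_\alpha)J^\nu_{\alpha\beta}\right]W|D^+\rangle .
\nonumber
\end{eqnarray}
With $R_\mu=\gamma_\mu(1+\gamma_5)$, and taking $u\to-d$, $d\to u$ for the
rotation contained in $G$, the current is
\[
J^\nu_{\alpha\beta}=\bar u_\alpha R^\nu c_\beta,\quad
-\bar c'_\alpha R^\nu d_\beta,\quad -\bar c'_\alpha L^\nu d_\beta
\qquad{\rm for}\quad W=P,\ G,\ GP .
\]
The tensor $\rho$ is the spin trace of the pair, averaged over angles and
multiplied by the phase space $1/8\pi$. For currents of opposite chirality the
trace is $-8m_s^2g_{\mu\nu}$. For equal chirality its average is
$\frac83m_c^2(v_\mu v_\nu-g_{\mu\nu})$ at leading order. Thus
\[
\rho_{\mu\nu}=-\frac{m_s^2}{\pi}\,g_{\mu\nu}\quad(W=P,\,G),\qquad
\rho_{\mu\nu}=\frac{m_c^2}{3\pi}\,(v_\mu v_\nu-g_{\mu\nu})\quad(W=GP).
\]

We estimate the matrix elements by vacuum saturation, an approximation that
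plays no part in (\ref{main}). The color sums always give the factor
$\kappa=C_1^2+C_2^2+\frac23C_1C_2$. For $W=P$ we replace $u\,\bar u$ by
$-\langle\bar uu\rangle/12$ times the unit matrix in spin and color. Using
$L^\mu R_\mu=8(1+\gamma_5)$ and $P|D^+\rangle=-|D^+\rangle$, we get
$g_{\mu\nu}X_P^{\mu\nu}=4M\kappa\langle\bar uu\rangle$.

For the other two cases let $F=\langle D^+|\bar cL^0d|0\rangle$, so that
$|F|=f_DM$, and let $|\overline D\rangle=GP|D^+\rangle=-G|D^+\rangle$. Applying
$GP$ to the definition of $F$ gives
$\langle0|\bar c'L^0u|\overline D\rangle=-F^*$. We use the static relations
$\bar c\gamma^0=\bar c$ and $\bar c'\gamma^0=-\bar c'$, and the Fierz
identities
\begin{eqnarray*}
(\bar cL^\mu u)(\bar c'R_\mu d)&=&
-2\,[\bar c(1+\gamma_5)d]\,[\bar c'(1-\gamma_5)u],\\
(\bar cL^iu)(\bar c'L^id)&=&-\tfrac32(\bar cL^0d)(\bar c'L^0u)
+\tfrac12(\bar cL^id)(\bar c'L^iu),
\end{eqnarray*}
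in which each field keeps its color index. They give
$g_{\mu\nu}X_G^{\mu\nu}=2\kappa|F|^2$ and $X_{GP}^{ii}=-\frac32\kappa|F|^2$. The
transition $c\to d\bar du$ adds to $\Gamma_{GP}$ an operator
$(\bar cL^id)(\bar c'L^iu)$, whose matrix element vanishes in this
approximation. The results are
\begin{equation}
\left(\Gamma_P,\ \Gamma_G,\ \Gamma_{GP}\right)=
-\frac{G_F^2\lambda^2\kappa}{8\pi}\left(8m_s^2\langle\bar uu\rangle,\;\;
4m_s^2f_D^2M,\;\;m_c^2f_D^2M\right).
\label{VSA}
\end{equation}

We take $\lambda=0.219$, $\kappa=1.4$, $m_c=1.27$~GeV, $m_s=0.108$~GeV,
$f_D=0.212$~GeV, $\langle\bar uu\rangle=-(0.26~{\rm GeV})^3$ and
$\tau_{D^+}=1.033$~ps. The weighted branching ratios $B_W=\tau\,\Gamma_W$ are
then
\begin{equation}
B_P\simeq+0.09\;\%,\qquad B_G\simeq-0.22\;\%,
\label{small}
\end{equation}
to be compared with a total CF fraction near 12\%. For $W=GP$ there is no
chiral suppression. Its leading term, about $-8\%$, is subject to large
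$1/m_c$ corrections. We use it only to note that the two pairs in
(\ref{pairs}) have no reason to be equal to each other.

The accuracy of the sum rules is therefore set by duality, which we cannot
calculate but can examine in the data. Two pseudoscalars with $J=0$ have even
parity (class 2). Three pseudoscalars, or a pseudoscalar and a vector, have
odd parity (class 3). A state of $n\ge4$ pseudoscalars has parity $(-1)^n$,
except for the part of its amplitude that is odd under reversal of all
momenta. That part contains a triple product and needs several units of
orbital angular momentum. We put in class 4 the states with $n=4$ or 6, and
those with an $\omega$ and two pseudoscalars. The states with $n=5$ form
class 5. If a fraction $x$ of these last two classes has the less favored
parity,
\begin{equation}
B_P=B^{(2)}-B^{(3)}+(1-2x)\left(B^{(4)}-B^{(5)}\right).
\label{census}
\end{equation}
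The fraction $x$ is measurable mode by mode. In $D^0\to K^-\pi^+\pi^+\pi^-$ it
is somewhat below 0.1 \cite{LHCb}. For a first look we {\it assume}
$x=0.1\pm0.1$ throughout.

Tables~1 and 2 collect rounded values from \cite{PDG,BES26}, summed over the
measured charge modes. Rates with neutral kaons are mostly inferred from those
with $K_S$, and the decays of $\eta$, $\eta'$, $\omega$ and $\phi$ have been
subtracted where they would be counted twice. The entries of highest
multiplicity are rough, and the tables do not replace an experimental
analysis.

\begin{table}[ht]
\caption{Cabibbo--allowed branching ratios (in \%), grouped by class.}
\vspace{0.3cm}
\centering
\begin{tabular}{|c l c c|c l c c|}
\hline
class & mode & $D^0$ & $D^+$ & class & mode & $D^0$ & $D^+$\\
\hline
2 & $\Kb\pi$ & 6.2 & 3.0 & 3 & $\Kb\omega$ & 2.3 & ---\\
2 & $\Kb\eta,\ \Kb\eta'$ & 2.7 & --- & 4 & $\Kb\,3\pi$ & 26.4 & 18.2\\
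3 & $\Kb\pi\pi$ & 21.8 & 24.1 & 4 & $\Kb\pi\omega$ & 5.1 & 1.4\\
3 & $\Kb\pi\eta,\ \Kb\pi\eta'$ & 5.0 & 3.0 & 4 & $\Kb\pi\pi\eta$ & 1.4 & 0.4\\
3 & $\Kb K\Kb$ & 1.4 & 1.0 & 5 & $\Kb\,4\pi$ & 2.3 & 2.5\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Cabibbo--forbidden $D^+$ branching ratios (in \%), grouped by class
and $G$--parity. The $K\Kb\pi$ entry excludes $\phi\pi$.}
\vspace{0.3cm}
\centering
\begin{tabular}{|c|l c|l c|l c|}
\hline
class & \multicolumn{2}{c|}{$G=-$} & \multicolumn{2}{c|}{$G=+$} &
\multicolumn{2}{c|}{both}\\
\hline
2 & $K\Kb$ & 0.62 & $\pi\pi$ & 0.12 & & \\
  & $\pi\eta,\ \pi\eta'$ & 0.88 & & & & \\
\hline
3 & $3\pi$ & 0.79 & $\pi\pi\eta,\ \pi\pi\eta'$ & 0.37 & $K\Kb\pi$ & 2.6\\
  & $\pi\eta\eta$ & 0.30 & $\pi\phi,\ \pi\omega$ & 0.60 & & \\
\hline
4 & $3\pi\,\eta$ & 0.3 & $4\pi$ & 1.3 & $K\Kb\pi\pi$ & 1.9\\
  & $\pi\pi\omega$ & 0.4 & $6\pi$ & 0.3 & & \\
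\hline
5 & $5\pi$ & 1.0 & $4\pi\,\eta$ & 0.2 & & \\
\hline
\end{tabular}
\end{table}

The listed modes add up to 74.6\%, 53.6\% and 11.7\%, respectively, and
(\ref{census}) gives
\begin{equation}
\frac{\Gamma_P}{\Gamma_1}=\begin{cases}
+0.04\pm0.08 & D^0,\ \text{CA},\\
-0.21\pm0.07 & D^+,\ \text{CA},\\
-0.05\pm0.05 & D^+,\ \text{CF},
\end{cases}
\label{test}
\end{equation}
where the errors reflect $x$ only. The cancellation is not automatic, since
class 3 exceeds class 2 by factors between three and nine. The first and third
results agree with zero. The second indicates a violation of duality, in a
width that is itself much reduced by interference. In absolute terms it
amounts to 6\% of the CA width of the $D^0$. Because the expansion of this
quantity begins at $1/m_c^7$, it tests duality without the uncertainties from
$m_c$, $\alpha_s$ and matrix elements that affect the lifetimes.

We can now return to the decays discussed in \cite{CL,LP}. The states
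$K^{*+}\Kb^0$ and $K^+\Kb^{*0}$ have odd parity and are exchanged by $G$, so one
combination of them lies in the sector $(-,+)$. A $K^{*+}\Kb^{*0}$ pair with
$J=0$ has equal orbital angular momentum $\ell$ and spin $S$, and hence
$G=(-1)^{\ell+S+I}=-1$. Its S and D waves lie in the sector $(+,-)$. The two
modes singled out by Close and Lipkin thus stand on opposite sides of the
first equality in (\ref{pairs}).

Let $Z$ be the $G$--even part of the $K\Kb\pi$ entry in Table~2, and let
$Y(a,b)$ be the part of the $K\Kb\pi\pi$ entry with $P=a$ and $G=b$. In per
cent, the table gives
\begin{eqnarray*}
\BR(+,-)&=&1.50+0.7\,(1-x)+1.0\,x+Y(+,-),\\
\BR(-,+)&=&0.97+0.2\,(1-x)+1.6\,x+Y(-,+)+Z .
\end{eqnarray*}
By (\ref{sectors}) and (\ref{small}) their difference is
$(B_P-B_G)/2\simeq0.16\%$. Therefore
\begin{equation}
Z-Y(+,-)+Y(-,+)=(0.87-1.1\,x)\;\%\simeq0.8\;\% .
\label{Z}
\end{equation}
If duality is violated in both $B_P$ and $B_G$ at the level suggested by the
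last line of (\ref{test}), the uncertainty of (\ref{Z}) is about 0.5\%. This
figure is an estimate and not a bound.

Equation (\ref{Z}) accounts for the size of the $K\Kb\pi$ rate without using
its measured value. If the $K\Kb\pi\pi$ states are evenly divided between the
two $G$--parities, it gives $Z\simeq1.5\%$. If they are all $G$--odd, like
$K^*\Kb^*$, it gives $Z\simeq2.5\%$. For comparison, the measured values
$b_1=\BR(K^{*+}\Kb^0)=1.36\%$ and $b_2=\BR(K^+\Kb^{*0})=0.37\%$ contribute to
$Z$ up to $\frac12(\sqrt{b_1}+\sqrt{b_2})^2=1.6\%$, depending on their relative
phase, and the whole $K\Kb\pi$ entry is 2.6\%.

Statements about single modes need the further approximation that the $K^*$
channels saturate the left side of (\ref{Z}). If $b_{VV}$ is the S and D wave
part of $\BR(K^{*+}\Kb^{*0})$, one then has
\begin{equation}
\tfrac12\left(\sqrt{b_1}+\sqrt{b_2}\right)^2\;\gtrsim\;0.8\;\%+b_{VV}\,.
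\label{single}
\end{equation}
The measured $b_1$ and $b_2$ give $b_{VV}\lesssim0.8\pm0.5\;\%$. This is well
below the old central value of 2.6\%, and compatible with the 0.37\% obtained
in the fit of \cite{VV}. Conversely, that value and $b_2$ would require
$b_1\gtrsim0.8\%$, a limit that moves between 0.3\% and 1.4\% within the
uncertainty of (\ref{Z}). For an individual mode, then, the sum rule is less
precise than a fit.

The sum rules also constrain one kind of new physics. Suppose that a mirror
term $r\,PHP^{-1}$ is added to the CF hamiltonian. It multiplies the
odd--parity amplitudes by $1+r$ and the even--parity ones by $1-r$, so that
$\Gamma_P/\Gamma_1=-2\,{\rm Re}\,r/(1+|r|^2)$. The smallest such term that
doubles the $K^{*+}\Kb^0$ rate has $r=0.41$. It would give an asymmetry of
$-0.7$, far from (\ref{test}). New operators of the left--handed form
(\ref{H}) obey the sum rules and cannot be tested in this way.

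To summarize, the chirality of the weak hamiltonian makes the widths into
opposite parities, and into opposite $G$--parities, equal in the heavy quark
expansion. The equalities hold for each isospin and to all orders in
$\alpha_s$, through $1/m_c^4$ for CF decays and through $1/m_c^6$ for CA and
DCF decays. The numerical applications depend in addition on duality, on the
assumed fraction $x$ and, for single modes, on $K^*$ dominance. Within these
limits, a per cent branching ratio of the $D^+$ into odd--parity states with
two strange mesons, found possible within a model in \cite{LP}, is what QCD
leads one to expect from the other decay modes. Amplitude analyses of
$D^+\to K\Kb\pi$ and $K\Kb\pi\pi$ can measure every term on the left side of
(\ref{Z}) and so test the relation directly.

\begin{thebibliography}{99}
\bibitem{Guberina} B.~Guberina, S.~Nussinov, R.~D.~Peccei and R.~R\"uckl,
Phys.\ Lett.\ B {\bf 89} (1979) 111.
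\bibitem{HQE} M.~A.~Shifman and M.~B.~Voloshin, Sov.\ J.\ Nucl.\ Phys.\
{\bf 41} (1985) 120; I.~I.~Bigi, N.~G.~Uraltsev and A.~I.~Vainshtein,
Phys.\ Lett.\ B {\bf 293} (1992) 430.
\bibitem{Moretti} F.~Moretti, U.~Nierste, P.~Reeck and M.~Steinhauser,
arXiv:2604.24841.
\bibitem{Liu} C.-W.~Liu, arXiv:2611.20747.
\bibitem{CL} F.~E.~Close and H.~J.~Lipkin, arXiv:hep-ph/0208217.
\bibitem{LP} M.~Lusignoli and A.~Pugliese, arXiv:hep-ph/0210071.
\bibitem{BES26} BESIII Collaboration, arXiv:2605.11464. The value in the text
is three times the sum of the $K_SK^{*+}$ and $K_LK^{*+}$ contributions to
$\BR(D^+\to K_SK_L\pi^+)$.
\bibitem{BES21} BESIII Collaboration, Phys.\ Rev.\ D {\bf 104} (2021) 012006.
\bibitem{fits} Q.~Qin, H.-n.~Li, C.-D.~L\"u and F.-S.~Yu, Phys.\ Rev.\ D
{\bf 89} (2014) 054006; H.-Y.~Cheng and C.-W.~Chiang, Phys.\ Rev.\ D {\bf 109}
(2024) 073008.
\bibitem{VV} J.~Ou-Yang, H.~Zheng, R.-H.~Li and S.-H.~Zhou, arXiv:2604.01008.
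\bibitem{GR} Y.~Grossman and D.~J.~Robinson, arXiv:1211.3361.
\bibitem{master} M.~Gavrilova, Y.~Grossman, G.~Papiri and S.~Schacht,
arXiv:2602.22320.
\bibitem{duality} I.~I.~Bigi and N.~G.~Uraltsev, arXiv:hep-ph/0106346.
\bibitem{Weinberg} S.~Weinberg, Phys.\ Rev.\ Lett.\ {\bf 18} (1967) 507;
C.~Bernard, A.~Duncan, J.~LoSecco and S.~Weinberg, Phys.\ Rev.\ D {\bf 12}
(1975) 792.
\bibitem{mixing} H.~Georgi, Phys.\ Lett.\ B {\bf 297} (1992) 353; I.~I.~Bigi
and N.~G.~Uraltsev, Nucl.\ Phys.\ B {\bf 592} (2001) 92.
\bibitem{Kagan} A.~L.~Kagan, arXiv:hep-ph/0407076; J.~Gratrex and R.~Zwicky,
JHEP {\bf 08} (2018) 178.
\bibitem{Bs} R.~Aleksan, A.~Le~Yaouanc, L.~Oliver, O.~P\`ene and J.-C.~Raynal,
Phys.\ Lett.\ B {\bf 316} (1993) 567; M.~Beneke, G.~Buchalla and I.~Dunietz,
Phys.\ Rev.\ D {\bf 54} (1996) 4419.
\bibitem{Smirnov} V.~A.~Smirnov, Commun.\ Math.\ Phys.\ {\bf 134} (1990) 109.
\bibitem{LHCb} LHCb Collaboration, Eur.\ Phys.\ J.\ C {\bf 78} (2018) 443.
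\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys.\ Rev.\ D
{\bf 110} (2024) 030001.
\end{thebibliography}

\end{document}
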